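\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\mesh}{\mathbin{\#}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bF}{\mathbb F}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bK}{\mathbb K}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\tri}{\bigtriangleup}
\newcommand{\down}{\bigtriangledown}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{question}[prop]{Question}

\begin{document}
\title[Residuation for classes of filters]{Residuation for classes of filters and the Jordan--Mynard theorems on suprema and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

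\begin{abstract}
We give a short proof of the theorems of Jordan and Mynard on stability of local topological properties under supremum and product. Two residuation laws turn every condition in these theorems into membership in a polar or in its kernel, and one absorption lemma computes the polars. No hypothesis is added, and the topological forms of the theorems are included.
\end{abstract}
\maketitle

\section{Introduction}

Fr\'echetness, countable tightness and their variants can be lost in the product of two spaces, or in the supremum of two topologies. Factors that do preserve them were first sought one property at a time; see \cite{Mi}, \cite{JM04} for Fr\'echetness and strong Fr\'echetness, and \cite{Ar} for tightness. Jordan and Mynard \cite{JM} treated these problems together. They described each property by requiring the neighborhood filters to lie in the \emph{polar} $\bJ^\star$ of a class $\bJ$ of filters with respect to a relation $\star$. This leads to the following problem.

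\begin{question}
Given classes $\bA$ and $\bM$ of filters, which filters $\F$ satisfy $\F\vee\G\in\bM$, or $\F\times\G\in\bM$, for all $\G$ in $\bA$?
\end{question}

The main result of \cite{JM} is an answer in two parts: Theorem 10 for suprema and Theorem 29 for products (we use the numbering of the arXiv version). The proof of the first goes through Proposition 7 and Corollary 8 of that paper. The second requires in addition a theory of projectable classes and of composition with filters of relations, developed in Lemma 19, the four parts of Theorem 20, Corollary 21 and Lemma 28, as well as Corollary 9.

We prove both theorems from the definitions, without that theory. The first observation is that a compatible relation is merely a property of the single filter $\F\vee\G$. The second is that, in all the conditions to be compared, $\bM$ is a polar $\bB^\star$ or the kernel of one. For such $\bM$ the question has a direct answer:
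\begin{align*}
\F\vee\bA\subseteq\bB^\star&\iff\F\in(\bA\vee\bB)^\star,\\
\F\times\bA\subseteq\bB^\star&\iff\F\in\ker\bigl((\bA\vee\bB)^\star\bigr).
\end{align*}
The first law holds for all classes, and the second for classes closed under images by relations. It then remains to compute $(\bA\vee\bB)^\star$, and the same computation serves for both theorems.

A commutative monoid with a distinguished subset is a phase space in the sense of Girard \cite{Gi}, and the first law is the usual residuation identity of phase semantics. What we add is the identification of compatible relations with such subsets (Lemma \ref{lem:pole}) and the second law (Proposition \ref{prop:prod}). The inclusion in Lemma \ref{lem:abs}(1) is \cite[Corollary 8]{JM}, which we reprove. The topology in Lemma \ref{lem:test} and the use of a triple product are also taken from \cite{JM}, where they appear in the proofs of Corollary 11 and Theorem 20. Composable classes go back to \cite{DM}, and a different general scheme for products, based on compact filters, is given in \cite{My}.

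We identify a set with its principal filter. The filters $\F\vee\G$ and $\F\times\G$ are generated by the sets $F\cap G$ and $F\times G$ respectively, where $F\in\F$ and $G\in\G$. As in \cite{My}, the degenerate filter, which contains $\varnothing$, is allowed and \emph{belongs to every class}. Thus $\F\vee\G$ always exists, and it is proper exactly when $\F$ and $\G$ \emph{mesh}, written $\F\mesh\G$. For classes $\bA$ and $\bB$ we put
\[
\bA\vee\bB=\{\G\vee\cL:\G\in\bA,\ \cL\in\bB\text{ on the same set}\},
\]
and define $\F\vee\bA$ likewise. So $\F\vee\bA\subseteq\bM$ says precisely that $\F\vee\G\in\bM$ for every $\G\in\bA$ meshing with $\F$. In $\F\times\bA=\{\F\times\G:\G\in\bA\}$, the filter $\G$ may be on any set.

Section 2 describes compatible relations. Section 3 treats suprema and Section 4 treats products, each first for filters and then for spaces. The internal descriptions of particular kernels in \cite[Section 5]{JM} are a separate matter, which we do not revisit.

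\section{Compatible relations and their poles}

We write $\bJ(X)$ for the filters of the class $\bJ$ on a set $X$. The classes of principal and of countably based filters are $\bF_1$ and $\bF_\omega$. The filters on $X$ form a commutative monoid under $\vee$, with unit $X$. Hence $\vee$ is associative and commutative on classes, and $\bA\subseteq\bA\vee\bB$ whenever $\bF_1\subseteq\bB$.

Following \cite{JM}, a symmetric relation $\star$ between filters on the same set is \emph{$\vee$-compatible} if it holds for all pairs that do not mesh and if
\begin{equation}\tag{$\bullet$}
\F\star(\G\vee\cH)\implies(\F\vee\cH)\star\G
\end{equation}
whenever $\F$ meshes with $\G$ and with $\cH$.

\begin{lem}\label{lem:pole}
A relation $\star$ is $\vee$-compatible if and only if there is a class $\bP_\star$, called its \emph{pole}, such that
\[
\F\star\G\iff\F\vee\G\in\bP_\star .
\]
\end{lem}

\begin{proof}
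A relation of this form is clearly $\vee$-compatible. Conversely, let $\bP_\star(X)=\{\cH:\cH\star X\}$. If $\F$ and $\G$ do not mesh, both sides hold. If they do, $(\bullet)$ takes $\F\star(X\vee\G)$ to $(\F\vee\G)\star X$, and it takes $X\star(\F\vee\G)$ to $\G\star\F$. Symmetry completes the proof.
\end{proof}

The \emph{polar} $\bJ^\star$ consists of the filters that are $\star$-related to every $\bJ$-filter on the same set. By the lemma, for any class $\bK$,
\[
\bK\subseteq\bJ^\star\iff\bK\vee\bJ\subseteq\bP_\star .
\]
Polars reverse inclusions, and $\bJ\subseteq\bJ^{\star\star}$. We write $\bJ^{\star\square}$ for $(\bJ^\star)^\square$.

\begin{ex}\label{ex:poles}
The relations $\tri$, $\diamondsuit$ and $\dagger$ of \cite{JM} have the following poles. A proper filter $\cH$ is in $\bP_\tri$ if some proper countably based filter is finer than $\cH$. It is in $\bP_\diamondsuit$ if it meshes with a countable set. It is in $\bP_\dagger$ if, given sets $A_n\mesh\cH$ for $n\in\omega$, there are finite $B_n\subseteq A_n$ with $\bigl(\bigcup_n B_n\bigr)\mesh\cH$. The polars $\bF_1^\tri$, $\bF_\omega^\tri$, $\bF_1^\diamondsuit$ and $\bF_1^\dagger$ are the classes of Fr\'echet, strongly Fr\'echet, countably tight and countably fan-tight filters.
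\end{ex}

\begin{prop}\label{prop:sup}
If $\star$ is $\vee$-compatible, then for all classes $\bA$ and $\bB$,
\[
\F\vee\bA\subseteq\bB^\star\iff\F\in(\bA\vee\bB)^\star .
\]
\end{prop}

\begin{proof}
Both sides say that $\F\vee\bA\vee\bB\subseteq\bP_\star$.
\end{proof}

\section{Polars and stability under supremum}

A class $\bJ$ is \emph{steady} if $\bJ\vee\bJ\subseteq\bJ$. The next lemma contains all the computations that we need, here and in Section 4.

\begin{lem}\label{lem:abs}
Let $\star$ and $\square$ be $\vee$-compatible and let $\bJ\supseteq\bF_1$ be steady. Suppose that $\bJ\subseteq\bA\subseteq\bJ^{\star\star}$ and $\bF_1\subseteq\bB\subseteq\bJ^{\star\star}$. Then
\begin{enumerate}
\item $\bJ^{\star\square}\vee\bJ^\star\subseteq\bJ^\square$;
\item $\bJ^\star\vee\bB=\bJ^\star$;
\item $(\bA\vee\bB)^\star=\bJ^\star$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\bJ^\star\vee\bJ\vee\bJ\subseteq\bJ^\star\vee\bJ\subseteq\bP_\star$, we have $\bJ^\star\vee\bJ\subseteq\bJ^\star$. Therefore
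\[
\bJ^{\star\square}\vee\bJ^\star\vee\bJ\subseteq\bJ^{\star\square}\vee\bJ^\star\subseteq\bP_\square ,
\]
which is (1). Taking $\square=\star$ gives $\bJ^\star\subseteq\bJ^\star\vee\bB\subseteq\bJ^\star$, which is (2). By (2), used twice, $\bJ^\star\vee\bA\vee\bB=\bJ^\star\vee\bJ\subseteq\bP_\star$, so $\bJ^\star\subseteq(\bA\vee\bB)^\star$. The reverse inclusion follows from $\bJ\subseteq\bA\vee\bB$.
\end{proof}

\begin{thm}[{\cite[Theorem 10]{JM}}]\label{th:sup}
Let $\star$ and $\square$ be $\vee$-compatible and let $\bJ\supseteq\bF_1$ be steady. For every filter $\F$:
\begin{enumerate}
\item $\F\in\bJ^\star$ is equivalent to each of
\[
\F\vee\bJ\subseteq\bF_1^\star,\qquad
\F\vee\bJ\subseteq\bJ^\star,\qquad
\F\vee\bJ^{\star\star}\subseteq\bJ^\star;
\]
\item $\F\in\bJ^{\star\square}$ is equivalent to each of
\begin{gather*}
\F\vee\bJ^\star\subseteq\bJ^{\star\star\square},\qquad
\F\vee\bJ^\star\subseteq\bF_1^{\star\star\square},\\
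\F\vee\bJ^\star\subseteq\bJ^{\square},\qquad
\F\vee\bJ^\star\subseteq\bF_1^{\square}.
\end{gather*}
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:sup}. The conditions in (1) become $\F\in(\bA\vee\bB)^\star$ for $(\bA,\bB)=(\bJ,\bF_1)$, $(\bJ,\bJ)$, $(\bJ^{\star\star},\bJ)$. This polar is $\bJ^\star$ by Lemma \ref{lem:abs}(3). The conditions in (2) become $\F\in(\bJ^\star\vee\bB)^\square$ for $\bB=\bJ^{\star\star}$, $\bF_1^{\star\star}$, $\bJ$, $\bF_1$. This polar is $\bJ^{\star\square}$ by Lemma \ref{lem:abs}(2).
\end{proof}

We now pass to spaces. A topology is \emph{$\bK$-based} if each neighborhood filter $\N(y)$ is in $\bK$. A class $\bK$ is \emph{pointable} if it contains $\G\wedge\{y\}=\{G\in\G:y\in G\}$ for all proper $\G\in\bK(Y)$ and all $y\in Y$.

\begin{lem}\label{lem:test}
Let $\bK$ be pointable, with $\bK\vee\bF_1\subseteq\bK$. For every proper $\G\in\bK(Y)$ and every $y\in Y$, there are a $\bK$-based topology on $Y$ and a set $C\subseteq Y$ such that $\G=\N(y)\vee C$.
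\end{lem}

\begin{proof}
Let $\N(y)=\G\wedge\{y\}$ and isolate the other points $z$. Their neighborhood filters $\{z\}=(\G\wedge\{z\})\vee\{z\}$ are in $\bK$. Take $C=Y$ if $y\in\bigcap\G$, and $C=Y\setminus\{y\}$ otherwise.
\end{proof}

\begin{cor}[{\cite[Corollary 11]{JM}}]\label{cor:sup}
Let $\star$, $\square$, $\down$ be $\vee$-compatible, let $\bJ\supseteq\bF_1$ be steady and pointable, and let $\tau$ be a topology on $X$. Read ``$\F\in\bM$'' as ``$\tau$ is $\bM$-based'', and ``$\F\vee\bA\subseteq\bM$'' as ``$\tau\vee\xi$ is $\bM$-based for every $\bA$-based topology $\xi$ on $X$''. Then Theorem \ref{th:sup}(1) remains true, and so does Theorem \ref{th:sup}(2) if $\bJ^\star$ is pointable. Moreover, if $\tau$ is $\bJ^{\square\down}$-based and $\xi$ is $\bJ^{\star\square}$-based, then $\tau\vee\xi$ is $\bJ^{\star\down}$-based.
\end{cor}

\begin{proof}
We have $\N_{\tau\vee\xi}(x)=\N_\tau(x)\vee\N_\xi(x)$. The direct implications thus follow from Theorem \ref{th:sup}. The last assertion follows from Lemma \ref{lem:abs}(1), which gives
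\[
\bJ^{\square\down}\vee\bJ^{\star\square}\vee\bJ^\star\subseteq\bJ^{\square\down}\vee\bJ^\square\subseteq\bP_\down .
\]

For the converses, put $\bK=\bJ$ and $\square=\star$ in (1), and $\bK=\bJ^\star$ in (2). In both cases $\bK\vee\bF_1\subseteq\bK$, and each listed condition makes $\tau\vee\xi$ an $\bF_1^\square$-based topology for every $\bK$-based $\xi$. Given $x\in X$ and a proper $\G\in\bK(X)$, take $\xi$ and $C$ from Lemma \ref{lem:test}. Then $\N_\tau(x)\vee\G=\N_{\tau\vee\xi}(x)\vee C\in\bP_\square$. Hence $\N_\tau(x)\in\bK^\square$.
\end{proof}

\section{From polars to kernels}

For $R\subseteq X\times Y$ and a filter $\F$ on $X$, the \emph{image} $R\F$ is generated by the sets $RF=\{y:(x,y)\in R\text{ for some }x\in F\}$, where $F\in\F$. A class is \emph{$\bF_1$-composable} if it is closed under such images, as $\bF_1$ and $\bF_\omega$ are. The \emph{kernel} $\ker(\bM)$ consists of the filters all of whose images are in $\bM$. An image of an image is an image, so $\ker(\bM)$ is the largest $\bF_1$-composable subclass of $\bM$.

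A $\vee$-compatible relation $\star$, given on every set, is \emph{$\times$-compatible} if
\begin{equation}\tag{$\bullet\bullet$}
(\F\times\G)\star R\implies\G\star R\F
\end{equation}
for all filters $\F$ on $X$ and $\G$ on $Y$ and all sets $R\subseteq X\times Y$. This is automatic when $\F$, $\G$ or $R$ is degenerate. We use $(\bullet\bullet)$ only for sets $R$, whereas the proof of \cite[Lemma 28]{JM} applies it with a filter in place of $R$.

\begin{ex}
The filter $\G\vee R\F$ is the projection of $(\F\times\G)\vee R$ on $Y$. So $(\bullet\bullet)$ holds whenever the pole is closed under images by maps. This is the case for the three poles of Example \ref{ex:poles}: push forward the countably based filter, the countable set, or the finite sets chosen in the preimages of the $A_n$.
\end{ex}

Let $R$ be a subset of a product having $X$ as a factor. The \emph{lift} to $R$ of a filter $\F$ on $X$ is the filter $\F_R$ on that product generated by the sets
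\[
\{r\in R:\text{the $X$-coordinate of $r$ is in }F\},\qquad F\in\F .
\]
It is the image of $\F$ under the relation linking $x$ to the points of $R$ with $X$-coordinate $x$.

\begin{prop}\label{prop:prod}
Let $\star$ be $\times$-compatible and let $\bA$ and $\bB$ be $\bF_1$-composable. For a filter $\F$ on $X$, the following are equivalent:
\begin{enumerate}
\item $\F\in\ker\bigl((\bA\vee\bB)^\star\bigr)$;
\item $\F\times\bA\subseteq\ker(\bB^\star)$;
\item $\F\times\bA\subseteq\bB^\star$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) $\Longrightarrow$ (2). Let $\G\in\bA(Y)$, $R\subseteq(X\times Y)\times Z$ and $\cL\in\bB(Z)$. The lifts $\F_R$, $\G_R$, $\cL_R$ are in $(\bA\vee\bB)^\star$, $\bA$, $\bB$ respectively, so
\[
\bigl((\F\times\G)\times\cL\bigr)\vee R=\F_R\vee\G_R\vee\cL_R\in\bP_\star .
\]
By $(\bullet\bullet)$, $\cL\star R(\F\times\G)$. Hence every image of $\F\times\G$ is in $\bB^\star$.

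(2) $\Longrightarrow$ (3) is trivial.

(3) $\Longrightarrow$ (1). Let $R\subseteq X\times Y$, $\G\in\bA(Y)$ and $\cL\in\bB(Y)$. As $\F\times\G\in\bB^\star$ and $\cL_R\in\bB$,
\[
\bigl(\F\times(\G\vee\cL)\bigr)\vee R=(\F\times\G)\vee\cL_R\in\bP_\star .
\]
By $(\bullet\bullet)$, $(\G\vee\cL)\star R\F$. Hence every image of $\F$ is in $(\bA\vee\bB)^\star$.
\end{proof}

\begin{thm}[{\cite[Theorem 29]{JM}}]\label{th:prod}
Let $\star$, $\square$, $\down$ be $\times$-compatible and let $\bJ\supseteq\bF_1$ be steady and $\bF_1$-composable. In (2) and (3), assume also that $\bJ^\star$ is $\bF_1$-composable. For every filter $\F$:
\begin{enumerate}
\item $\F\in\ker(\bJ^\star)$ is equivalent to each of
\[
\F\times\ker(\bJ^{\star\star})\subseteq\ker(\bJ^\star),\qquad
\F\times\bJ\subseteq\bJ^\star,\qquad
\F\times\bJ\subseteq\bF_1^\star;
\]
\item $\F\in\ker(\bJ^{\star\square})$ is equivalent to each of
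\[
\F\times\bJ^\star\subseteq\ker\bigl((\ker(\bJ^{\star\star}))^\square\bigr),\qquad
\F\times\bJ^\star\subseteq\bJ^\square,\qquad
\F\times\bJ^\star\subseteq\bF_1^\square;
\]
\item if $\F\in\ker(\bJ^{\down\square})$, then $\F\times\ker(\bJ^{\star\down})\subseteq\ker(\bJ^{\star\square})$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\bJ$ is $\bF_1$-composable, $\bJ\subseteq\ker(\bJ^{\star\star})\subseteq\bJ^{\star\star}$. Apply Proposition \ref{prop:prod}.

The conditions in (1) become $\F\in\ker((\bA\vee\bB)^\star)$ for $(\bA,\bB)=(\ker(\bJ^{\star\star}),\bJ)$, $(\bJ,\bJ)$, $(\bJ,\bF_1)$. This kernel is $\ker(\bJ^\star)$ by Lemma \ref{lem:abs}(3).

The conditions in (2) become $\F\in\ker((\bJ^\star\vee\bB)^\square)$ for $\bB=\ker(\bJ^{\star\star})$, $\bJ$, $\bF_1$. This kernel is $\ker(\bJ^{\star\square})$ by Lemma \ref{lem:abs}(2).

The conclusion of (3) becomes $\F\in\ker((\ker(\bJ^{\star\down})\vee\bJ^\star)^\square)$. This kernel contains $\ker(\bJ^{\down\square})$, because $\ker(\bJ^{\star\down})\vee\bJ^\star\subseteq\bJ^\down$ by Lemma \ref{lem:abs}(1).
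\end{proof}

The further hypothesis $\bF_1\subseteq\bJ^\star$, made in \cite{JM} for part (2), was not needed.

\begin{cor}[{\cite[Corollary 30]{JM}}]\label{cor:prod}
Theorem \ref{th:prod} remains true for a topological space $X$, if ``$\F\in\bM$'' is read as ``$X$ is $\bM$-based'', and ``$\F\times\bA\subseteq\bM$'' as ``$X\times Y$ is $\bM$-based for every $\bA$-based space $Y$''.
\end{cor}

\begin{proof}
Since $\N(x,y)=\N(x)\times\N(y)$, part (3) and the direct implications follow from Theorem \ref{th:prod}.

For the converses, put $\bK=\bJ$ and $\square=\star$ in (1), and $\bK=\bJ^\star$ in (2). Each listed condition makes $X\times Y$ an $\bF_1^\square$-based space for every $\bK$-based $Y$. The class $\bK$ is pointable, because for a proper filter $\G$ on $Y$ the filter $\G\wedge\{y\}$ is the image of $\G$ under the union of the diagonal and $Y\times\{y\}$. Given $x\in X$ and a proper $\G\in\bK(Y)$, pick $y\in Y$ and apply Lemma \ref{lem:test}. Then
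\[
\N(x)\times\G=\N(x,y)\vee(X\times C)\in\bF_1^\square\vee\bF_1=\bF_1^\square ,
\]
the last equality being Lemma \ref{lem:abs}(2) for the class $\bF_1$. By Theorem \ref{th:prod}, $\N(x)\in\ker(\bK^\square)$.
\end{proof}

We close with the two classical instances.

\begin{ex}
If $\bK\subseteq\bF_\omega^\tri$ is $\bF_1$-composable, then so is $\bK^\tri$. Indeed, let $\F\in\bK^\tri$ and let $\G\in\bK$ mesh with $R\F$. Then $R^{-1}\G\in\bK$ meshes with $\F$, so some proper $\cL\in\bF_\omega$ is finer than $\F\vee R^{-1}\G$. The countably based filter $R\cL$ meshes with $\G\in\bF_\omega^\tri$. Hence some proper countably based filter is finer than $R\cL\vee\G$, and therefore than $R\F\vee\G$.

Taking $\bK=\bF_\omega$ and then $\bK=\bF_\omega^\tri$, we see that $\bF_\omega^\tri$ and the class $\bF_\omega^{\tri\tri}$ of \emph{productively Fr\'echet} filters equal their kernels. Now apply Corollary \ref{cor:prod} with $\bJ=\bF_\omega$ and $\star=\square=\tri$. A space is strongly Fr\'echet exactly when its products with first-countable spaces are all Fr\'echet \cite{Mi}. It is productively Fr\'echet exactly when its products with strongly Fr\'echet spaces are all Fr\'echet \cite{JM04}. In both cases the products are then strongly Fr\'echet.
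\end{ex}

\end{document}
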